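\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nbar}{\bar n}
\newcommand{\ubar}{\bar u}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
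\numberwithin{equation}{section}

\title[Ergodicity of a reaction-diffusion equation with memory]
{A short proof of geometric ergodicity for a stochastic reaction-diffusion
equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen [Stochastic Process.\ Appl., 155 (2023)] proved that a heat equation
with memory, a polynomial nonlinearity and noise on sufficiently many modes
converges exponentially fast to a unique invariant probability measure. His
proof rests on the weak Harris theorem. We give a direct proof under the same
hypotheses, with no Harris-type theorem, small set, contracting distance or
repeated coupling. A feedback control switched on at a stopping time bounds
the variance due to past noise by the variance due to the noise that follows.
Gronwall's inequality then gives exponential convergence in the
$1$-Wasserstein distance.
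\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
On a smooth bounded domain $\Oc\subset\rbb^d$, with Dirichlet boundary
conditions and a prescribed past, consider
\begin{equation}\label{eqn:original}
\dd u(t)=\Big(\Delta u(t)-\int_0^\infty K(s)\Delta u(t-s)\,\dd s
+\f(u(t))\Big)\dd t+Q\,\dd w(t).
\end{equation}
Here $K$ is a positive kernel of mass less than one, $w$ is a cylindrical
Wiener process, and a typical nonlinearity is $\f(x)=x-x^3$.

Bonaccorsi, Da Prato and Tubaro \cite{BDT} proved unique ergodicity of
\eqref{eqn:original} when $\f'\le0$. The main theorem of Nguyen
\cite[Theorem 3.11]{N} only asks that $\f'$ be bounded above, and gives an
exponential rate when enough modes are forced. The purpose of this note is to
give a simpler proof of that theorem.

The proof in \cite{N} follows the generalized coupling scheme of Butkovsky,
Kulik and Scheutzow \cite{BKS}. One solution is steered toward another, and
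the resulting change of law is estimated in total variation in two ways. The
first estimate shows that a truncated distance is contracting, and the second
that balls are small for this distance. Existence, uniqueness and the rate
then come from the weak Harris theorem, due to Hairer, Mattingly and
Scheutzow \cite{HMS}. Recent work on equations with memory takes the same
route \cite{Ham}. Among other methods, asymptotic log-Harnack inequalities
\cite{BWY} give uniqueness but not, by themselves, a rate. Zimmer \cite{Zim}
obtains rates for Lipschitz drifts by alternating reflection and synchronous
couplings and building a concave, Lyapunov-weighted cost adapted to them.

We study a variance in place of a distance between laws. Let $X$ be the Markov
process associated with \eqref{eqn:original}, started at the origin. Fix a
time $t$ and a $1$-Lipschitz function $f$, and put
$m(s)=\Var\,\E[f(X(t))\mid\Fc_s]$. One change of measure and the
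Cauchy--Schwarz inequality give, for every initial state $\y$,
\[
|P_{t-s}f(\y)-P_tf(0)|^2\le C(1+\|\y\|^2)\,G(s),\qquad
G(s)=e^{-\gamma(t-s)}+\int_s^te^{-\gamma(r-s)}m'(r)\,\dd r.
\]
Averaging over the law of $X(s)$ turns this into $m\le CG$. Since
$(G+m)'=\gamma G$, the function $G+m$ grows exponentially on $[0,t]$. It is
bounded at $s=t$, so it is exponentially small at $s=0$, which is the desired
estimate. The argument needs a Girsanov density whose $L^2$ norm is bounded
\emph{uniformly in $\y$}. We obtain one by leaving the control off until both
solutions lie in a fixed ball.

Several ingredients are borrowed. The feedback on low modes is the one used in
\cite{GMR,BKS,N}, up to its gain. Binding two solutions by a Girsanov shift,
and waiting for a bounded set before doing so, are ideas found in
\cite{H,Mat}, where failed attempts are followed by new ones. The splitting
\eqref{eqn:split} below is a finite-difference analogue of the gradient
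estimate in \cite{HM}. Bounding a variance by a time average of its
dissipation is familiar from hypocoercivity \cite{AAMN,EGHLM}, and the
Gronwall step is a form of Widman's hole-filling argument \cite{Wid}. The
contribution here is the inequality $m\le CG$ and its use in place of the weak
Harris theorem. We are not aware of an earlier occurrence of this argument.

No result of \cite{N} is used, and the standard tools that we quote are stated
where they are needed. The separate theorem of \cite{N} on the regularity of
invariant measures is not treated here.

\subsection{Physical motivation}
Equation \eqref{eqn:original} is the energy balance of a conductor whose heat
flux, $-\nabla u(t)+\int_0^\infty K(s)\nabla u(t-s)\,\dd s$, remembers earlier
temperature gradients; see \cite{BDT,N} and their references. A temperature
profile that is constant in time sees the conductivity $1-\int_0^\infty K$.
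The positivity of this number is what makes the linear part dissipative.

Section~\ref{sec:setting} fixes the phase space, and Section~\ref{sec:results}
states the hypotheses and the theorem. Section~\ref{sec:apriori} contains the
energy estimates, and Section~\ref{sec:ergodicity} the proof of the theorem.
Appendix~\ref{sec:wp} deduces well-posedness from the theory of monotone
equations.

\section{Functional setting}\label{sec:setting}

We work in the spaces of \cite{BDT,N}. Let $H=L^2(\Oc)$ and let $A=-\Delta$
with Dirichlet boundary conditions. Fix an orthonormal basis of $H$ with
$Ae_k=\alpha_ke_k$ and $0<\alpha_1\le\alpha_2\le\cdots$. The space
$H^1=H^1_0(\Oc)$ has norm $\|u\|_{H^1}=\|A^{1/2}u\|_H$ and dual $H^{-1}$. Set
\[
\rho(s)=\int_s^\infty K(r)\,\dd r,\qquad \kappa=\rho(0),\qquad
\M=L^2(\rbb^+,\rho(s)\dd s;H^1).
\]
The phase space is the separable Hilbert space $\Hc=H\times\M$, with
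$\|(u,\eta)\|_\Hc^2=\|u\|_H^2+\|\eta\|_\M^2$.

For an initial state $\x=(u_0,\eta_0)\in\Hc$, extend $u$ to negative times by
$u(-s)=\eta_0(s)$. Then \eqref{eqn:original} reads
\begin{equation}\label{eqn:main}
\begin{aligned}
\dd u(t)&=\Big(-Au(t)+\int_0^\infty K(s)A\eta(t;s)\,\dd s+\f(u(t))\Big)\dd t
+Q\,\dd w(t),\\
\eta(t;s)&=u(t-s),\qquad u(0)=u_0.
\end{aligned}
\end{equation}
If $u\in L^2(0,T;H^1)$, then $\eta\in C([0,T];\M)$ by continuity of
translations. Moreover,
$\|\eta(t)\|_\M^2=\int_{-\infty}^t\rho(t-r)\|u(r)\|_{H^1}^2\dd r$ and
$\rho'=-K$. By Fubini's theorem this function is absolutely continuous, with
\begin{equation}\label{eqn:memory}
\frac{\dd}{\dd t}\|\eta(t)\|_\M^2
=\kappa\|u(t)\|_{H^1}^2-\int_0^\infty K(s)\|\eta(t;s)\|_{H^1}^2\,\dd s.
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Well-posedness}
The four assumptions of this section are those of \cite{N}.

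\begin{assumption}\label{cond:K}
The kernel $K:[0,\infty)\to(0,\infty)$ has mass $\kappa<1$. It satisfies
$K'+\delta K\le0$ for some $\delta>0$, and $\sup|K'|/K<\infty$.
\end{assumption}

Integrating the last two conditions over $[s,\infty)$ gives
\begin{equation}\label{ineq:K-rho}
\delta\rho\le K\le C\rho.
\end{equation}

\begin{assumption}\label{cond:Q}
We have $w=\sum_ke_kB_k$ with independent standard Brownian motions $B_k$, and
$Qe_k=\lambda_ke_k$ with $\sum_k\alpha_k\lambda_k^2<\infty$.
\end{assumption}

\begin{assumption}\label{cond:phi}
The function $\f\in C^1(\rbb)$ vanishes at $0$. There are positive constants
$p,a_1,a_2,a_3,a_\f$ such that, for all $x\in\rbb$,
\[
|\f(x)|\le a_1(1+|x|^p),\qquad x\f(x)\le-a_2|x|^{p+1}+a_3,\qquad
\f'(x)\le a_\f.
\]
\end{assumption}

\begin{definition}\label{def:solution}
Let $q=\max\{p+1,2\}$. A solution of \eqref{eqn:main} is an adapted process
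$\Phi_\x=(u,\eta)$ such that, almost surely and for every $T$,
\[
u\in C([0,T];H)\cap L^2(0,T;H^1)\cap L^q(0,T;L^q(\Oc)),
\]
and \eqref{eqn:main} holds, its first line being integrated in time and tested
against $H^1\cap L^q(\Oc)$.
\end{definition}

These are the weak solutions of \cite{N}, with the transport equation for
$\eta$ replaced by its explicit solution. We use the same definition when the
initial time is not $0$, or when an extra drift is added to the first line of
\eqref{eqn:main}.

\begin{proposition}\label{prop:wp}
Let Assumptions \ref{cond:K}--\ref{cond:phi} hold, and let $\x\in\Hc$.
\begin{enumerate}
\item Equation \eqref{eqn:main} has a pathwise unique solution. It is a Markov
process in $\Hc$, and its law does not depend on the stochastic basis.
\item On the canonical space of $w$, a solution also exists when the drift
$\chi(t)\Pi(z(t)-u(t))$ is added. Here $\Pi$ is an orthogonal projection of
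$H$, the processes $\chi$ and $z$ are progressively measurable, $\chi\ge0$ is
scalar and bounded, and $\E\int_0^T\|z\|_H^2\dd t<\infty$ for all $T$.
\end{enumerate}
\end{proposition}

The proof is routine and is given in Appendix~\ref{sec:wp}. From now on we
work on the canonical space of $w$, with its completed natural filtration
$(\Fc_t)$.

\subsection{Geometric ergodicity}
Let $P_t(\x,\cdot)$ be the law of $\Phi_\x(t)$, and write
$P_tf(\x)=\E f(\Phi_\x(t))$. For a metric $d$ on $\Hc$, let
\[
\W_d(\nu_1,\nu_2)=\sup\Big\{\Big|\int f\,\dd\nu_1-\int f\,\dd\nu_2\Big|:\
|f(\x)-f(\y)|\le d(\x,\y)\text{ for all }\x,\y\Big\}.
\]
We write $\W_1$ when $d(\x,\y)=\|\x-\y\|_\Hc$. The probability measures on
$\Hc$ with finite first moment form a complete metric space under $\W_1$
\cite[Remark 6.5 and Theorem 6.18]{V}. The metric used in \cite{N} is
$d_N(\x,\y)=N\|\x-\y\|_\Hc\wedge1$, for which $\W_{d_N}\le N\W_1$.

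\begin{assumption}\label{cond:erg}
There are $\nbar\ge1$ and $a_Q>0$ such that
\[
a_\f<(1-\kappa)\alpha_{\nbar}\qquad\text{and}\qquad
\|Qu\|_H\ge a_Q\|\Pi u\|_H,\quad u\in H,
\]
where $\Pi$ is the orthogonal projection onto the span of
$e_1,\dots,e_{\nbar}$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{cond:K}--\ref{cond:phi} and \ref{cond:erg}, equation
\eqref{eqn:main} has exactly one invariant probability measure $\mu$. There
are constants $C,c>0$ such that
\begin{equation}\label{ineq:main}
\W_1(P_t(\x,\cdot),\mu)\le C(1+\|\x\|_\Hc^2)^{1/2}e^{-ct},
\qquad t\ge0,\ \x\in\Hc.
\end{equation}
In particular, $\W_{d_N}(P_t(\x,\cdot),\mu)\le NC(1+\|\x\|_\Hc^2)e^{-ct}$ for
every $N>0$.
\end{theorem}

With the last estimate, this contains \cite[Theorem 3.11]{N}.

\section{A priori bounds}\label{sec:apriori}

The bounds in this section are versions of the energy estimates in \cite{N}.
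They rest on It\^o's formula for the squared norm \cite[Theorem 2.1]{GS}. It
says that if $u$ has the regularity in Definition~\ref{def:solution} and
$\dd u=b\,\dd t+S\,\dd w$, where $S$ is Hilbert--Schmidt and $b$ is a sum of
progressively measurable processes with paths in $L^2(0,T;H^{-1})$ and
$L^{q/(q-1)}((0,T)\times\Oc)$, then
\[
\dd\|u\|_H^2=\big(2\la b,u\ra+\Tr(SS^*)\big)\dd t+2\la u,S\,\dd w\ra_H.
\]
The memory term is an admissible part of $b$, since by \eqref{ineq:K-rho} its
$H^{-1}$ norm is at most $C\|\eta\|_\M$.

\begin{lemma}\label{lem:energy}
There are constants $\gamma,M>0$ with the following properties.
\begin{enumerate}
\item Every solution $\Phi=(u,\eta)$ of \eqref{eqn:main} satisfies
\begin{equation}\label{ineq:energy}
\dd\|\Phi\|_\Hc^2\le4\gamma\big(M-\|\Phi\|_\Hc^2\big)\dd t
+2\la u,Q\,\dd w\ra_H.
\end{equation}
In particular,
\begin{equation}\label{ineq:moment}
\E\|\Phi_\x(t)\|_\Hc^2\le e^{-4\gamma t}\|\x\|_\Hc^2+M.
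\end{equation}
\item Let $\Psi=(v,\zeta)$ solve \eqref{eqn:main} with the same noise as
$\Phi$, any initial state, and an extra progressively measurable drift $\beta$
with paths in $L^2(0,T;H)$. Then, with $\ubar=u-v$,
\begin{equation}\label{ineq:difference}
\frac{\dd}{\dd t}\|\Phi-\Psi\|_\Hc^2\le-4\gamma\|\Phi-\Psi\|_\Hc^2
+2\la a_\f\Pi\ubar-\beta,\ubar\ra_H.
\end{equation}
In particular,
\begin{equation}\label{ineq:Lipschitz}
\|\Phi_\x(t)-\Phi_\y(t)\|_\Hc\le e^{a_\f t}\|\x-\y\|_\Hc.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Add \eqref{eqn:memory} to It\^o's formula and complete the square. This gives
\begin{align}
\dd\|\Phi\|_\Hc^2&=\big(-D(\Phi)+2\la\f(u),u\ra+\Tr(QQ^*)\big)\dd t
+2\la u,Q\,\dd w\ra_H,\label{eqn:energy}\\
\frac{\dd}{\dd t}\|\Phi-\Psi\|_\Hc^2
&=-D(\Phi-\Psi)+2\la\f(u)-\f(v)-\beta,\ubar\ra,\label{eqn:difference}
\end{align}
where
\[
D(u,\eta)=2(1-\kappa)\|u\|_{H^1}^2
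+\int_0^\infty K(s)\|\eta(s)-u\|_{H^1}^2\,\dd s.
\]
We have $\alpha_1\|u\|_H^2\le\|u\|_{H^1}^2$ and, by \eqref{ineq:K-rho},
\[
\delta\|\eta\|_\M^2\le2\kappa\|u\|_{H^1}^2
+2\int_0^\infty K(s)\|\eta(s)-u\|_{H^1}^2\,\dd s.
\]
So $D$ dominates a positive multiple of $\|\cdot\|_\Hc^2$. Since
$\theta:=a_\f/((1-\kappa)\alpha_{\nbar})<1$, we can fix $\gamma>0$ with
$(1-\theta)D\ge4\gamma\|\cdot\|_\Hc^2$.

As $\la\f(u),u\ra\le a_3|\Oc|$, identity \eqref{eqn:energy} gives
\eqref{ineq:energy} with $4\gamma M=2a_3|\Oc|+\Tr(QQ^*)$. Multiplying by
$e^{4\gamma t}$, localizing and using Fatou's lemma gives \eqref{ineq:moment}.
Next,
\[
2\la\f(u)-\f(v),\ubar\ra\le2a_\f\|\ubar\|_H^2
\le2a_\f\|\Pi\ubar\|_H^2+\frac{2a_\f}{\alpha_{\nbar}}\|\ubar\|_{H^1}^2
\le2a_\f\|\Pi\ubar\|_H^2+\theta D(\Phi-\Psi).
\]
Inserting this in \eqref{eqn:difference} gives \eqref{ineq:difference}. The
case $\beta=0$ and Gronwall's inequality give \eqref{ineq:Lipschitz}.
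\end{proof}

\section{Geometric ergodicity}\label{sec:ergodicity}

We use two classical facts.

\emph{Girsanov's theorem} \cite[Theorem 10.14]{DZ}. If $h$ is a bounded,
progressively measurable, $H$-valued process on $[s,t]$, then
\begin{equation}\label{form:R}
R_h(r)=\exp\Big(-\int_s^r\la h,\dd w\ra_H-\frac12\int_s^r\|h\|_H^2\,\dd\ell\Big)
=1-\int_s^r\la R_hh,\dd w\ra_H
\end{equation}
is a square-integrable martingale. Under $R_h(t)\,\dd\Pbb$, the process
$w(r)-w(s)+\int_s^rh\,\dd\ell$ is a cylindrical Wiener process on $[s,t]$.

\emph{It\^o's representation theorem} \cite[Chapter V, \S3]{RY}. Every
$F\in L^2(\Omega,\Fc_t,\Pbb)$ can be written as
$F=\E F+\int_0^t\la Z,\dd w\ra_H$, with $Z$ progressively measurable and
$\E\int_0^t\|Z\|_H^2\dd r=\Var F$. (To pass from finitely to countably many
Brownian motions, condition on the first $n$ and let $n\to\infty$.)

Throughout this section $X=\Phi_0$ is the solution started at the origin, so
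that $\E\|X(r)\|_\Hc^2\le M$ for all $r$. We set
\[
L=a_\f/a_Q,\qquad\Lambda=2L^2M/\gamma.
\]
The next lemma is proved after the theorem.

\begin{lemma}\label{lem:control}
Let $0\le s\le t$ and $\y\in\Hc$. There are a continuous adapted $\Hc$-valued
process $Y$ and a bounded progressively measurable $H$-valued process $h$ on
$[s,t]$ such that:
\begin{enumerate}
\item $Y(t)$ has law $P_{t-s}(\y,\cdot)$ under $R_h(t)\,\dd\Pbb$;
\item for $r\in[s,t]$ we have $\|h(r)\|_H\le L\|X(r)-Y(r)\|_\Hc$ and
\begin{equation}\label{ineq:control}
\E\big[R_h(r)^2\|X(r)-Y(r)\|_\Hc^2\big]
\le2e^\Lambda\big(M+\|\y\|_\Hc^2\big)e^{-2\gamma(r-s)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\ge0$ and a $1$-Lipschitz function $f:\Hc\to\rbb$. Write
\[
F=f(X(t))=P_tf(0)+\int_0^t\la Z,\dd w\ra_H,\qquad g(r)=\E\|Z(r)\|_H^2,
\]
and define, for $0\le s\le t$,
\[
m(s)=\int_0^sg(r)\,\dd r,\qquad
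G(s)=e^{-\gamma(t-s)}+\int_s^te^{-\gamma(r-s)}g(r)\,\dd r.
\]
Then $m(0)=0$, $G(t)=1$ and $m(t)=\Var F\le\E|F-f(0)|^2\le M$.

\smallskip
\emph{Step 1: comparison with $X$.} Given $s$ and $\y$, take $Y$ and $h$ from
Lemma~\ref{lem:control}. By \eqref{form:R} and It\^o's isometry,
\begin{equation}\label{eqn:split}
\begin{aligned}
P_{t-s}f(\y)-P_tf(0)
&=\E\big[R_h(t)\big(f(Y(t))-F\big)\big]+\E\big[(R_h(t)-1)F\big]\\
&=\E\big[R_h(t)\big(f(Y(t))-f(X(t))\big)\big]
-\int_s^t\E\la R_hh,Z\ra_H\,\dd r.
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality and part (2) of the lemma, the absolute
value of the right-hand side is at most
\[
\big(2e^\Lambda(M+\|\y\|_\Hc^2)\big)^{1/2}
\Big(e^{-\gamma(t-s)}+L\int_s^te^{-\gamma(r-s)}g(r)^{1/2}\,\dd r\Big).
\]
The square of the last factor is at most $(1+L^2/\gamma)G(s)$, again by
Cauchy--Schwarz. Thus, with $C_0=2e^\Lambda(1+L^2/\gamma)$,
\begin{equation}\label{ineq:key}
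|P_{t-s}f(\y)-P_tf(0)|^2\le C_0\big(M+\|\y\|_\Hc^2\big)G(s),
\qquad0\le s\le t,\ \y\in\Hc.
\end{equation}

\smallskip
\emph{Step 2: Gronwall's inequality.} By the Markov property,
\[
P_{t-s}f(X(s))-P_tf(0)=\E[F\mid\Fc_s]-\E F=\int_0^s\la Z,\dd w\ra_H,
\]
and this random variable has second moment $m(s)$. The number $G(s)$ does not
depend on $\y$, so integrating \eqref{ineq:key} against the law of $X(s)$
gives
\[
m(s)\le2MC_0\,G(s).
\]
The functions $m$ and $G$ are absolutely continuous, with $m'=g$ and
$G'=\gamma G-g$. Hence
\[
(G+m)'=\gamma G\ge2c\,(G+m),\qquad\text{where }c=\frac{\gamma}{2(1+2MC_0)}.
\]
It follows that $G(0)\le e^{-2ct}(G(t)+m(t))\le(1+M)e^{-2ct}$. Put $s=0$ in
\eqref{ineq:key} and take the supremum over $f$:
\begin{equation}\label{ineq:two-point}
\W_1\big(P_t(\y,\cdot),P_t(0,\cdot)\big)
\le\big(C_0(1+M)(M+\|\y\|_\Hc^2)\big)^{1/2}e^{-ct}.
\end{equation}

\smallskip
\emph{Step 3: the invariant measure.} Integrating \eqref{ineq:two-point}
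against $P_r(0,\dd\y)$ gives
$\W_1(P_{t+r}(0,\cdot),P_t(0,\cdot))\le Ce^{-ct}$, uniformly in $r\ge0$. By
completeness there is a probability measure $\mu$ with
$\W_1(P_t(0,\cdot),\mu)\le Ce^{-ct}$. Together with \eqref{ineq:two-point},
this proves \eqref{ineq:main}.

Let $f$ be bounded and Lipschitz. By \eqref{ineq:Lipschitz} so is $P_rf$, and
therefore
\[
\int P_rf\,\dd\mu=\lim_{t\to\infty}P_{t+r}f(0)=\int f\,\dd\mu.
\]
Such functions determine a measure, so $\mu$ is invariant. If $\nu$ is any
invariant probability measure, then
$\int f\,\dd\nu=\int P_tf\,\dd\nu\to\int f\,\dd\mu$ by \eqref{ineq:main} and
dominated convergence. Hence $\nu=\mu$.
\end{proof}

It remains to construct the control.

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Let $Y^0$ solve \eqref{eqn:main} from $\y$ at time $s$, with the same noise as
$X$. Set
\[
U=\|X\|_\Hc^2+\|Y^0\|_\Hc^2,\qquad\tau=t\wedge\inf\{r\ge s:U(r)\le4M\}.
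\]
By \eqref{ineq:energy}, the drift of $U$ is at most $4\gamma(2M-U)$, which is
at most $-2\gamma U$ before $\tau$. So $e^{2\gamma(r-s)}U(r)$, stopped at
$\tau$, is a nonnegative local supermartingale, and
\begin{equation}\label{ineq:wait}
\E\big[e^{2\gamma(r\wedge\tau-s)}U(r\wedge\tau)\big]\le\E U(s)
\le M+\|\y\|_\Hc^2.
\end{equation}

Write $X=(u,\eta)$. By Proposition~\ref{prop:wp}(2), there is a solution
$Y=(v,\zeta)$ of \eqref{eqn:main}, from $\y$ at time $s$, with the extra drift
\[
\beta(r)=a_\f\mathbf 1_{\{r>\tau\}}\Pi\big(u(r)-v(r)\big).
\]
Assumption~\ref{cond:erg} gives $|\lambda_k|\ge a_Q$ for $k\le\nbar$. So
$\beta=Qh$ for a process $h$ with values in $\Pi H$ and
$\|h\|_H\le L\|X-Y\|_\Hc$.

On $[s,\tau]$ we have $\beta=0$, so $Y=Y^0$ there by \eqref{ineq:difference}
and Gronwall's inequality. After $\tau$, the last term of
\eqref{ineq:difference} vanishes for the pair $(X,Y)$. Therefore
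\begin{equation}\label{ineq:pathwise}
\|X(r)-Y(r)\|_\Hc^2\le2U(r\wedge\tau)\,e^{-4\gamma(r-r\wedge\tau)},
\qquad s\le r\le t.
\end{equation}
Now $h=0$ on $[s,\tau]$, and $U(\tau)\le4M$ if $\tau<t$. So $h$ is bounded
and, whatever $\y$ is,
\[
\int_s^t\|h\|_H^2\,\dd r\le\frac{8ML^2}{4\gamma}=\Lambda
\qquad\text{almost surely.}
\]
The process $Y$ solves \eqref{eqn:main} with $\dd w+h\,\dd r$ in place of
$\dd w$. Part (1) thus follows from Girsanov's theorem and
Proposition~\ref{prop:wp}(1).

Finally,
$R_h(r)^2=R_{2h}(r)\exp\big(\int_s^r\|h\|_H^2\dd\ell\big)\le e^\Lambda R_{2h}(r)$,
and $R_{2h}$ is a martingale equal to $1$ up to time $\tau$. Optional stopping
gives $\E[R_h(r)^2\mid\Fc_{r\wedge\tau}]\le e^\Lambda$. The right-hand side of
\eqref{ineq:pathwise} is $\Fc_{r\wedge\tau}$-measurable, so
\[
\E\big[R_h(r)^2\|X(r)-Y(r)\|_\Hc^2\big]
\le2e^\Lambda\,\E\big[U(r\wedge\tau)\,e^{-2\gamma(r-r\wedge\tau)}\big].
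\]
With \eqref{ineq:wait}, this gives \eqref{ineq:control}.
\end{proof}

\begin{remark}
If the feedback acted from time $s$ on, as in \cite{N}, the bound on
$\int\|h\|_H^2$ would be $C\|X(s)-\y\|_\Hc^2$. Its exponential need not be
integrable, and Step 2 would not be available. With the delay, the second
moment bound \eqref{ineq:moment} is enough.
\end{remark}

\appendix
\section{Well-posedness}\label{sec:wp}

We use the following case of the existence theorem for monotone equations
\cite[Theorems 3.5 and 3.6]{Z}, on the canonical space of $w$. Let $V_1=H^1$,
$V_2=L^q(\Oc)$, $q_1=2$ and $q_2=q$. Let $b_i(t,\omega,\cdot):V_i\to V_i^*$ be
progressively measurable, with $b=b_1+b_2$ hemicontinuous. Suppose that for
some constants $\varepsilon,C>0$, some nonnegative
$\xi\in L^1((0,T)\times\Omega)$ and all $u,u'\in V_1\cap V_2$,
\begin{gather*}
\la b(u)-b(u'),u-u'\ra\le C\|u-u'\|_H^2,\qquad
\|b_i(u)\|_{V_i^*}^{q_i/(q_i-1)}\le\xi+C\|u\|_{V_i}^{q_i},\\
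\la b(u),u\ra\le\xi+C\|u\|_H^2
-\varepsilon\big(\|u\|_{V_1}^{q_1}+\|u\|_{V_2}^{q_2}\big).
\end{gather*}
Then $\dd u=b(u)\dd t+Q\,\dd w$, $u(0)=u_0\in H$, has a unique adapted
solution with the regularity in Definition~\ref{def:solution}, and
$\E\int_0^T\|u\|_{V_i}^{q_i}\dd t<\infty$ for $i=1,2$.

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
We first prove part (2), which includes the case $\chi=0$. Let
$v\in L^2((0,T)\times\Omega;H^1)$ be progressively measurable. Extend it by
$v(-s)=\eta_0(s)$, and put $k_v(t)=\int_0^\infty K(s)v(t-s)\,\dd s$. Since $K$
is decreasing, \eqref{ineq:K-rho} shows that negative times contribute at most
$C\|\eta_0\|_\M$ to $\|k_v(t)\|_{H^1}$. Young's convolution inequality then
gives $k_v\in L^2((0,T)\times\Omega;H^1)$. By Assumption~\ref{cond:phi}, the
theorem above applies to
\[
b_1(u)=-Au+Ak_v+\chi\Pi(z-u),\qquad b_2(u)=\f(u).
\]
Call the solution $\Gamma v$. The difference $\ubar=\Gamma v-\Gamma v'$
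vanishes at time $0$ and satisfies
\[
\frac{\dd}{\dd t}\|\ubar\|_H^2+\|\ubar\|_{H^1}^2
\le2a_\f\|\ubar\|_H^2+\|k_v-k_{v'}\|_{H^1}^2.
\]
Multiply by $e^{-2a_\f t}$, integrate, and use Young's convolution inequality
again:
\[
\E\int_0^Te^{-2a_\f t}\|\Gamma v-\Gamma v'\|_{H^1}^2\,\dd t
\le\kappa^2\,\E\int_0^Te^{-2a_\f t}\|v-v'\|_{H^1}^2\,\dd t.
\]
As $\kappa<1$, the map $\Gamma$ has a unique fixed point. The fixed points for
different $T$ are consistent and define the required solution.

For part (1), pathwise uniqueness follows from the a priori bound
\eqref{ineq:Lipschitz}. Its proof needs only an index with
$a_\f<(1-\kappa)\alpha_{\nbar}$, which always exists. The solution constructed
above is an adapted functional of $w$, and by \eqref{ineq:Lipschitz} it has a
version that is continuous in $\x$. Since the noise is additive,
Definition~\ref{def:solution} is a condition on paths. Evaluating the
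functional at any other cylindrical Wiener process therefore gives the
solution driven by that process, so the law does not depend on the basis.
Finally, by uniqueness, $\Phi_\x(s+\cdot)$ is this functional evaluated at the
state $\Phi_\x(s)$ and the noise $w(s+\cdot)-w(s)$. That noise is independent
of $\Fc_s$, which gives the Markov property.
\end{proof}

\end{document}
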